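\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\Large\bf Norm Limits of Band Matrices and Quasidiagonality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $T$ be a bounded operator on a separable Hilbert space. We prove
that $T$ is a norm limit of band matrices, each taken in its own
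orthonormal basis, if and only if $C^*(T)$ is exact and its image in
the Calkin algebra is quasidiagonal. We also determine the closure of
the larger class of band-diagonal operators studied by Fong and Wu.

Both results come from a theorem on extensions with quasidiagonal
quotient which needs no K-theoretic hypothesis. Iterating it, we
characterize the operators that can be approximated by Toeplitz
operators in $d$ variables, for every $d$.
\end{abstract}

\parskip2mm

\section{Introduction}

An operator on a separable Hilbert space $H$ is a \emph{band matrix}
if, in some orthonormal basis, it has only finitely many nonzero
diagonals. A direct sum of finite or infinite band matrices of a
common width is called \emph{band-diagonal}. (See \cite{FW},
\cite[\S1.2]{MT} and \cite[Chapter 16]{BO} for the background.)
Self-adjoint and unitary operators are band-diagonal. However, Fong
and Wu \cite{FW} showed that the band-diagonal operators are not norm
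dense in $B(H)$, and it is known that limits of band matrices generate
exact $C^*$-algebras \cite{Br2}. This leaves the problem of deciding
which operators are such limits. For quasidiagonal (QD) operators,
Brown's solution of Herrero's approximation problem \cite{Br1} shows
that exactness is the only obstruction. To our knowledge the general
case has remained open.

In this paper we solve the problem for both classes, and for countable
families as well as single operators. Write $\K$ for the compact
operators and $A=C^*(T,1)+\K$. We will show
(Theorem~\ref{band}) that $T$ is a limit of band matrices if and only
if $A$ is exact and $A/\K$ is QD. The approximants can then be chosen
to be block Toeplitz matrices, altered in finitely many entries.
Similarly (Theorem~\ref{fw}), $T$ is a limit of band-diagonal operators
if and only if $A$ is exact and has an ideal $J\supset\K$ such that $J$
is a QD set of operators and $A/J$ is QD. Throughout, the basis may
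depend on the accuracy of the approximation.

The Fredholm index, which obstructs approximation by block diagonal
operators, does not appear in these criteria. The reason is a fact
about extensions (Theorem~\ref{ext}). If $E$ is exact and $E/J$ is QD,
then approximate representations of $J$ by matrices over an algebra
$D$ give approximate representations of $E$ by matrices over
$D\otimes\T$, where $\T$ is the Toeplitz algebra. No assumption on the
boundary maps is needed, and neither is the Universal Coefficient
Theorem (UCT).

We then turn to higher dimensions. We prove (Theorem~\ref{toep}) that
$T$ can be approximated by matrices over $\T^{\otimes d}$ if and only
if $A$ is exact and has a chain of ideals
$\K=J_0\subset\dots\subset J_d=A$ with QD subquotients. For arbitrary
finite range operators on the lattice $\N^d$ with $d\ge2$ our answer is
not complete. We show that such a chain is sufficient and that a chain
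with stably finite subquotients is necessary (Theorem~\ref{lattice}).
This is enough to see that the coordinate shifts on the Hardy space of
the polydisc in $\C^n$ need a lattice of dimension $n$, whereas those
of the ball need only dimension one.

Section 2 contains an asymptotic form of Voiculescu's theorem. Section
3 proves the extension theorem. Band matrices are treated in Section 4
and higher dimensional lattices in Section 5.

The closest earlier work is that of Dadarlat \cite{Da} and Brown
\cite{Br1} on QD operators, and Lemma~\ref{absorb} below is essentially
Dadarlat's argument. The device of enlarging an extension by a scalar
absorbing representation of its QD quotient is due to Spielberg
\cite{Sp} and to Brown and Dadarlat \cite[Prop.~2.5]{BD}. The latter
authors use it to show that $E$ is QD when the ideal is QD, the
quotient is nuclear, QD and satisfies the UCT, and the index map
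vanishes. We use a finite dimensional version of this device, together
with a rotation along a slowly varying cut-off in the manner of Berg
\cite{Be}.

\section{Preliminaries and Absorption.}

Here we fix notation and recall some standard theorems. The goal of the
section is Proposition~\ref{spatial}, which converts approximate
representations into norm approximations of the given operators.

Hilbert spaces are separable, and $H$ is infinite dimensional. We write
cpc and ucp for contractive, respectively unital, completely positive.
The image of $a$ in a quotient is $\dot a$. For sequences,
$x_n\approx y_n$ means $\|x_n-y_n\|\to0$.

A $C^*$-algebra is \emph{QD} if it has cpc maps to matrix algebras
which are almost multiplicative and almost isometric on any given
finite set. This passes to subalgebras and unitizations, and implies
stable finiteness. A subset of $B(H)$ is a \emph{QD set} if, given
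finitely many of its elements and finitely many vectors, some finite
rank projection almost commutes with the former and almost fixes the
latter. For a separable set, one can then choose an increasing sequence
of asymptotically commuting finite rank projections tending strongly to
$1$. See \cite[Chapter 7]{BO}.

We use the following facts about a separable unital algebra $E$
\cite[\S3.9 and Chapter 9]{BO}. It is exact if and only if one
(equivalently, every) faithful unital representation is a point-norm
limit of ucp maps factoring through matrix algebras. Exactness passes
to subalgebras and quotients. If $E$ is exact, then every finite
dimensional operator system in a quotient of $E$ has a ucp lifting to
$E$.

Next let $B$ be separable and unital, and let $\rho$ be a faithful
unital representation of $B$ of infinite multiplicity. We need three
consequences of Voiculescu's theorems (\cite{Vo1}, \cite{Vo2},
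\cite[\S\S1.7, 7.2]{BO}).
\begin{itemize}
\item[(V1)] Every cpc map from $B$ to the operators on a Hilbert space
is a point-norm limit of maps $w^*\rho(\cdot)w$ with $\|w\|\le1$.
\item[(V2)] If $B$ is QD, then $\rho(B)$ is a QD set.
\item[(V3)] If $B=A/\K$, where $\K\subset A\subset B(H)$, then $\id_A$
and $\id_A\oplus\rho$ are approximately unitarily equivalent.
\end{itemize}

\begin{definition}
An \emph{asymptotic representation} of a separable unital algebra $E$
is a sequence $\varphi$ of ucp maps $\varphi_n:E\to B(H_n)$ with
$\varphi_n(ab)\approx\varphi_n(a)\varphi_n(b)$ for all $a,b$. It is
\emph{faithful} if $\|\varphi_n(a)\|\to\|a\|$ for all $a$. We write
$\varphi\sim\psi$ if there are unitaries $U_n$, defined for large $n$,
with $U_n\varphi_n(a)U_n^*\approx\psi_n(a)$ for all $a$. We put
$\varphi^\infty=(\varphi_n\otimes1_{\ell^2(\N)})$.
\end{definition}

Representations are regarded as constant sequences, and maps on a
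quotient of $E$ as maps on $E$. Note that $\varphi$ is faithful exactly
when every subsequence induces an injective $*$-homomorphism into
$\prod B(H_n)/\bigoplus B(H_n)$. In that case
$\|(\id\otimes\varphi_n)(x)\|\to\|x\|$ for all $x\in M_m(E)$.

\begin{lemma}\label{descend}
Let $E$ be separable, unital and exact, and let $I$ be a proper ideal.
Let $\gamma_n:E\to B(H_n)$ be cpc maps with $\gamma_n(x)\approx0$ for
$x\in I$. Then there are cpc maps $\gamma_n':E/I\to B(H_n)$ with
$\gamma_n'(\dot a)\approx\gamma_n(a)$ for all $a\in E$ and
$\gamma_n'(1)=\gamma_n(1)$.
\end{lemma}

\begin{proof}
Let $(a_i)$ be dense in $E$, and let $s_j$ be a ucp lifting of the
operator system generated by $\dot a_1,\dots,\dot a_j$. For $i\le j$ we
have $s_j(\dot a_i)-a_i\in I$. So if $j(n)\to\infty$ slowly enough,
then
$\max_{i\le j(n)}\|\gamma_n(s_{j(n)}(\dot a_i)-a_i)\|\to0$. Extend
$\gamma_n\circ s_{j(n)}$ to $E/I$ by Arveson's theorem.
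\end{proof}

\begin{lemma}\label{summand}
Let $\varphi,\psi$ be asymptotic representations of $E$. Suppose that
there are operators $V_n$ with $V_n^*\psi_n(a)V_n\approx\varphi_n(a)$
for all $a$. Then $\psi\sim\varphi\oplus\varphi'$ for some asymptotic
representation $\varphi'$, and $\psi^\infty\sim\psi^\infty\oplus\varphi$.
\end{lemma}

\begin{proof}
Since $V_n^*V_n\approx1$, we may assume that the $V_n$ are isometries.
Put $y_n=\psi_n(a)V_n-V_n\varphi_n(a)$. Expanding $y_n^*y_n$ shows that
$y_n\approx0$. Hence $V_nV_n^*$ asymptotically commutes with
$\psi_n(E)$, and we let $\varphi_n'$ be the compression of $\psi_n$ by
$1-V_nV_n^*$. The last claim holds because
$\psi^\infty\sim\varphi^\infty\oplus\varphi'^\infty$ and
$\varphi^\infty\sim\varphi^\infty\oplus\varphi$.
\end{proof}

\begin{lemma}\label{absorb}
Let $B$ and $\rho$ be as above, and let $\psi$ be an asymptotic
representation of $B$. Then $\rho\oplus\psi\sim\rho$. If $B$ is exact
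and $\psi$ is faithful, then $\psi^\infty\sim\rho$.
\end{lemma}

\begin{proof}
The first claim follows from (V1) and Lemma~\ref{summand}.

For the second, fix a finite dimensional operator system $X\subset B$
and $\varepsilon>0$. By exactness there are ucp maps $\alpha:B\to M_m$
and $\beta$ on $M_m$ with $\|(\beta\alpha-\rho)|_X\|<\varepsilon$. As
$\psi$ is faithful, $\psi_n|_X$ is injective for large $n$, and
$\|\id_{M_m}\otimes(\psi_n|_X)^{-1}\|\to1$. By Smith's lemma the unital
self-adjoint maps $\alpha\circ(\psi_n|_X)^{-1}$ have cb-norms tending
to $1$. Their distance to the ucp maps therefore tends to $0$
\cite[Appendix B]{BO}. Arveson's theorem now gives ucp maps
$\alpha_n:B(H_n)\to M_m$ with $\|(\alpha_n\psi_n-\alpha)|_X\|\to0$.

Apply (V1) to the algebra $C^*(\psi_n(B))$, its representation
$x\mapsto x\otimes1$, and the map $\beta\alpha_n$. For all large $n$ we
obtain contractions $V_n$ such that
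$V_n^*(\psi_n(\cdot)\otimes1)V_n$ is within $2\varepsilon$ of $\rho$ on
the unit ball of $X$. After a diagonal argument, Lemma~\ref{summand}
gives $\psi^\infty\sim\psi^\infty\oplus\rho$. By the first claim the
right side is equivalent to $\rho$.
\end{proof}

Fix a unit vector $\xi\in H$. We write $\eta\zeta^*$ for the rank one
operator $\langle\,\cdot\,,\zeta\rangle\eta$, and put $q=\xi\xi^*$. An
asymptotic representation $\Phi$ of an algebra containing $\K$ has
\emph{multiplicity one} if $\Phi_n(q)\approx\xi_n\xi_n^*$ for some unit
vectors $\xi_n$.

\begin{proposition}\label{spatial}
Let $\K\subset A\subset B(H)$, with $A$ separable, unital and exact.
Let $\Phi$ be an asymptotic representation of $A$ of multiplicity one,
and let $\psi$ be a faithful asymptotic representation of $A/\K$. Then
$\id_A\sim\Phi\oplus\psi^\infty$.
\end{proposition}

\begin{proof}
Define contractions $T_n:H\to H_n$ by $T_n\eta=\Phi_n(\eta\xi^*)\xi_n$.
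Asymptotic multiplicativity gives $\Phi_n(a)T_n\eta\approx T_na\eta$.
Since $\eta\zeta^*=(\eta\xi^*)q(\zeta\xi^*)^*$, it also gives
$\Phi_n(\eta\zeta^*)\approx(T_n\eta)(T_n\zeta)^*$. Thus
\[
(\Phi_n(a)T_n-T_na)k\approx0,\qquad \Phi_n(k)\approx T_nkT_n^*
\qquad(a\in A,\ k\in\K).
\]
Let $(e_j)$ be an approximate unit of $\K$ which is quasicentral in
$A$. Put $u_n=T_ne_{j(n)}^{1/2}$, where $j(n)\to\infty$ slowly. Then
\[
\Phi_n(a)u_n\approx u_na,\qquad
\Phi_n(k)\approx u_nku_n^*\approx u_nu_n^*\Phi_n(k).
\]
So $y_n=(1-u_nu_n^*)^{1/2}$ asymptotically commutes with $\Phi_n(A)$,
and $y_n\Phi_n(k)\approx0$ for $k\in\K$.

Let $\rho$ be a faithful unital representation of $A/\K$ of infinite
multiplicity. By Lemma~\ref{descend} and (V1), there are contractions
$w_n$ with $w_n^*\rho(\dot a)w_n\approx y_n\Phi_n(a)y_n$. The columns
$V_n=\binom{u_n^*}{w_n}$ satisfy
\[
V_n^*(a\oplus\rho(\dot a))V_n\approx
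u_nu_n^*\Phi_n(a)+y_n^2\Phi_n(a)=\Phi_n(a).
\]
Hence $\id_A\oplus\rho\sim\Phi\oplus\Phi'$ for some $\Phi'$.

Both $q\oplus0$ and $\Phi_n(q)$ are close to rank one projections, and
$\Phi_n'(q)$ is close to a projection. It follows that
$\Phi_n'(q)\approx0$, so $\Phi'$ asymptotically vanishes on $\K$. By
Lemmas~\ref{descend} and \ref{absorb}, $\Phi'\oplus\rho\sim\rho$. Using
(V3) and Lemma~\ref{absorb} once more,
\[
\id_A\sim\id_A\oplus\rho\oplus\rho\sim\Phi\oplus\Phi'\oplus\rho
\sim\Phi\oplus\rho\sim\Phi\oplus\psi^\infty.\qedhere
\]
\end{proof}

\section{When the quotient is quasidiagonal.}

We now prove the extension theorem (Theorem~\ref{ext}). It supplies all
of the approximations in this paper.

Let $S$ be the unilateral shift on $\ell^2(\N)$, let $p=1-SS^*$, and
let $\T=C^*(S)$. We let $\T_d=\T^{\otimes d}$ act on $\ell^2(\N^d)$,
with $\T_0=\C$. These algebras are nuclear, and $K_0(\T_d)$ is
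generated by $[1]$ \cite{Cu}. An asymptotic representation is
\emph{over $\T_d$} if its $n$th term is a ucp map into some
$M_{k_n}(\T_d)$, acting on $\C^{k_n}\otimes\ell^2(\N^d)$. Thus a
separable unital algebra is QD if and only if it has a faithful
asymptotic representation over $\T_0$.

The Toeplitz algebra enters through the following path.

\begin{lemma}\label{path}
There is a norm continuous path of projections
\[
Q(t)=\begin{pmatrix}\alpha(t)&\beta(t)\\
\beta(t)^*&1+\delta(t)\end{pmatrix}\in M_2(\T),\qquad 0\le t\le1,
\]
equal to $\diag(0,1)$ for $t\le1/3$ and to $\diag(p,1)$ for $t\ge2/3$.
\end{lemma}

\begin{proof}
For $0\le s\le\pi/2$, the columns
\[
\begin{pmatrix}\sin s\\ \cos s\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}p+(\cos s)(1-p)\\ (\sin s)S^*\end{pmatrix}
\]
are isometries. In succession they join $\binom01$ to $\binom10$ to
$\binom p{S^*}$. Take their range projections and reparametrize.
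\end{proof}

\begin{lemma}\label{dominate}
Let $E$ be separable, unital and exact, and let $J$ be a proper ideal
with $E/J$ QD. Let $D_n$ be unital nuclear algebras, and let
$\gamma_n:E\to D_n$ be cpc maps with $\gamma_n(x)\approx0$ for
$x\in J$. Then there are a faithful asymptotic representation
$\sigma_n:E/J\to M_{N_n}$ and contractive columns
$V_n\in M_{N_n,1}(D_n)$ such that
\[
V_n^*\sigma_n(\dot a)V_n\approx\gamma_n(a)\qquad(a\in E).
\]
\end{lemma}

\begin{proof}
By nuclearity there are cpc maps $\mu_n:D_n\to M_{m_n}$ and
$\nu_n:M_{m_n}\to D_n$ with $\nu_n\mu_n\gamma_n(a)\approx\gamma_n(a)$.
By Lemma~\ref{descend} there are cpc maps $\mu_n':E/J\to M_{m_n}$ with
$\mu_n'(\dot a)\approx\mu_n\gamma_n(a)$. Taking the square root of the
Choi matrix of $\nu_n$, we can write
$\nu_n(x)=c_n^*(x\otimes1_{m_n})c_n$. Here $c_n$ is a contractive
column of length $m_n^2$ over $D_n$.

Let $\rho$ be a faithful unital representation of $E/J$ of infinite
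multiplicity. By (V1) there are contractions $w_n$, defined on
$\C^{m_n^2}$, with $w_n^*\rho(b)w_n\approx\mu_n'(b)\otimes1_{m_n}$. By
(V2) there are finite rank projections $r_n$ which tend strongly to
$1$, asymptotically commute with $\rho(E/J)$, and satisfy
$r_nw_n\approx w_n$. Put $\sigma_n=r_n\rho(\cdot)r_n$ and
$V_n=(r_nw_n\otimes1)c_n$.
\end{proof}

For a subalgebra $J$ of a unital algebra we write $J^+=J+\C1$.

\begin{theorem}\label{ext}
Let $E$ be separable, unital and exact, and let $J$ be a proper ideal
with $E/J$ QD. Let $\theta$ be an asymptotic representation of $J^+$
over $\T_d$. Then $E$ has an asymptotic representation $\Theta$ over
$\T_{d+1}$ with the following properties.
\begin{enumerate}
\item If $\theta$ is faithful, then so is $\Theta$.
\item If $\K\subset J$ and $\theta$ has multiplicity one, then so does
$\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We compute in sequence algebras $\prod/\bigoplus$, and drop the index
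$n$ to denote the class of a sequence.

Let $(e_n)$ be an approximate unit of $J$ which is quasicentral in $E$.
Then $e$ commutes with $E$, and $ex=x$ for $x\in J$. The algebra $R$
generated by $1$ and $eE$ is a separable subalgebra of
$\ell^\infty(J^+)/c_0(J^+)$. We replace $(\theta_n)$ by a sufficiently
rapid subsequence, so that $(x_n)\mapsto(\theta_n(x_n))$ defines a
unital $*$-homomorphism $\theta$ on $R$. Write $D_n=M_{k_n}(\T_d)$ for
the target of $\theta_n$, and put $h_n=\theta_n(e_n)$.

Choose continuous functions $f,g:[0,1]\to[0,1]$ as follows: $f(0)=0$
and $f=1$ on $[1/4,1]$, while $g=1$ on $[1/3,2/3]$ and $g=0$ outside
$[1/4,3/4]$. Define cpc maps $E\to D_n$ by
\[
\lambda_n(a)=\theta_n(f(e_n)af(e_n)),\qquad
\gamma_n(a)=\theta_n(g(e_n)ag(e_n)).
\]
Then $h$ commutes with $\lambda(E)$, and
\begin{equation}\label{rel}
\lambda(1)=f(h)^2,\quad \lambda(a)\lambda(b)=f(h)^2\lambda(ab),\quad
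\gamma(a)=g(h)^2\lambda(a).
\end{equation}
For $x\in J$ we have $\lambda(x)=\theta(x)=h\theta(x)$, and so
$\gamma(x)=0$.

Lemma~\ref{dominate} now provides $\sigma$ and $V$ with
$V^*\sigma(\dot a)V=g(h)^2\lambda(a)$. In particular $V^*V=g(h)^2$. If
$y=\sigma(\dot a)V-V\lambda(a)$, then \eqref{rel} gives
\[
y^*y=g(h)^2\bigl(\lambda(a^*a)-\lambda(a^*)\lambda(a)\bigr)
=g(h)^2(1-f(h)^2)\lambda(a^*a)=0.
\]
Therefore
\begin{equation}\label{inter}
\sigma(\dot a)V=V\lambda(a)\qquad(a\in E).
\end{equation}

Next we bring in one more Toeplitz factor. Functional calculus in $h_n$
gives a $*$-homomorphism $C[0,1]\otimes\T\to D_n\otimes\T$, which we
apply to the functions $\alpha,\beta,\delta$ of Lemma~\ref{path}. We
write $V,\lambda,\sigma$ also for their tensor products with $1_\T$.
Let $L_n=M_{1+N_n}(D_n\otimes\T)$, and define elements of
$\prod L_n/\bigoplus L_n$ by
\[
P=\begin{pmatrix}\alpha(h)&\beta(h)V^*\\
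V\beta(h)^*&1+V\delta(h)V^*\end{pmatrix},\qquad
\Lambda(a)=\begin{pmatrix}\lambda(a)&0\\0&\sigma(\dot a)\end{pmatrix}.
\]
The identity $Q^2=Q$ says that
\[
\alpha^2+\beta\beta^*=\alpha,\qquad \alpha\beta+\beta\delta=0,\qquad
\beta^*\beta+\delta+\delta^2=0.
\]
Since $g=1$ on the supports of $\beta$ and $\delta$, the element $V^*V$
acts as a unit on $\beta(h)$ and $\delta(h)$. So the same three
identities show that $P$ is a projection.

The element $\lambda(a)$ commutes with $\alpha(h)$, $\beta(h)$ and
$\delta(h)$. Together with \eqref{inter}, this shows that $P$ commutes
with $\Lambda(E)$. Since $f=1$ on the supports of $\alpha$ and $\beta$,
we have $\diag(f(h)^2,1)P=P$. By \eqref{rel}, the map
$a\mapsto P\Lambda(a)$ is therefore a $*$-homomorphism, and it sends
$1$ to $P$. Since $\alpha(1)=p$ and $\beta(1)=0$, we also have
\begin{equation}\label{onJ}
P\Lambda(x)=\diag(\theta(x)\otimes p,\,0)\qquad(x\in J).
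\end{equation}

Lift $P$ to projections $P_n\in L_n$, and put
$\Lambda_n(a)=\diag(\lambda_n(a),\sigma_n(\dot a))$. Fix a state
$\omega$ of $E$. Then
\[
\Theta_n'(a)=P_n\Lambda_n(a)P_n+\omega(a)(P_n-P_n\Lambda_n(1)P_n)
\]
defines ucp maps $E\to P_nL_nP_n$ which lift $P\Lambda$.

The algebra $L_n$ is a matrix algebra over $\T_{d+1}$, and $[P_n]$ is a
multiple of $[1]$. Hence for some $j\ge1$, depending on $n$, the
projection $P_n\oplus1_{jN_n}$ is Murray--von Neumann equivalent over
$\T_{d+1}$ to an identity matrix. Use this equivalence to transport
$\Theta_n'\oplus(\sigma_n^{\oplus j}\otimes1)$, and call the result
$\Theta_n$. Then $\Theta$ is an asymptotic representation over
$\T_{d+1}$.

Property 2 follows from \eqref{onJ}, because $p$ has rank one and
$\sigma_n$ vanishes on $J$. For property 1, consider the
$*$-homomorphism induced by any subsequence of $\Theta$. Its kernel
lies in $J$, since $\sigma$ is faithful on $E/J$. If $\theta$ is
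faithful, then \eqref{onJ} shows that the kernel is zero.
\end{proof}

\begin{corollary}\label{suff}
Let $A\subset B(H)$ be separable, unital and exact. Suppose that
$\K\subset J_0\subset\dots\subset J_d=A$ are ideals, where $d\ge1$, the
ideal $J_0$ is a QD set, and each $J_k/J_{k-1}$ is QD. Then
$\id_A\sim\Phi\oplus\psi^\infty$ for some asymptotic representations
$\Phi,\psi$ over $\T_d$. If $J_0=\K$, then $\id_A$ is equivalent to an
asymptotic representation over $\T_d$.
\end{corollary}

\begin{proof}
Let $r_n\uparrow1$ be finite rank projections which asymptotically
commute with $J_0$. If $m(n)$ grows rapidly, the compressions by
$r_{m(n)}-r_n$ are asymptotically multiplicative on $J_0$, and their
norms at $x\in J_0$ tend to $\|x+\K\|$. By Lemma~\ref{descend},
$J_0/\K$ is QD. In particular, if $J_0=A$ we may use the chain
$\K\subset\dots\subset\K\subset A$ instead. So assume $J_0\ne A$. After
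moving repetitions to the bottom of the chain, we may also assume
$J_{d-1}\ne A$.

The compressions by $r_n$ form an asymptotic representation of $J_0^+$
over $\T_0$ of multiplicity one. Apply Theorem~\ref{ext} to the ideal
$J_{k-1}$ of $J_k^+$, for $k=1,\dots,d$ in turn. This gives an
asymptotic representation $\Phi$ of $A$ over $\T_d$ of multiplicity
one. The same induction, started from the QD algebra $(J_0/\K)^+$,
gives a faithful asymptotic representation $\psi$ of $A/\K$ over
$\T_d$. Now apply Proposition~\ref{spatial}.

If $J_0=\K$, we can start the second induction from the QD algebra
$(J_1/\K)^+$. Then $\psi$ is over $\T_{d-1}$, and so
$\Phi\oplus\psi^\infty$ is over $\T_d$.
\end{proof}

\section{Band matrices and quasidiagonality}

In this section we show that the conditions of Corollary~\ref{suff}
with $d=1$ describe the two norm closures exactly.

From now on $\cS\subset B(H)$ is a countable set and
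$A=C^*(\cS,1)+\K$. The algebra $A$ is a quotient of a split extension
of $C^*(\cS,1)$ by $\K$, so $A$ is exact if and only if $C^*(\cS)$ is.

Let $X$ be a countably infinite disjoint union of intervals
$X_j\subset\Z$, each finite or infinite. A bounded operator on
$\ell^2(X)$ is \emph{band-diagonal} if, for some $w$, its $(x,y)$ entry
vanishes unless $x$ and $y$ lie in the same interval and $|x-y|\le w$.
It is a \emph{band matrix} if in addition $X$ is a single interval.

\begin{definition}
The set $\cS$ is \emph{approximable} by one of these classes, or by a
class of concrete operator algebras, if the following holds. For each
finite $F\subset\cS$ and $\varepsilon>0$ there is one unitary $U$, from
$H$ onto one of the model spaces, such that every $UaU^*$ with $a\in F$
is within $\varepsilon$ of an operator in the class.
\end{definition}

For $\cS=\{T\}$ this just says that $T$ is a norm limit of such
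operators. We begin with a lemma which transfers chains of ideals to a
limit.

\begin{lemma}\label{limit}
Let $C_n\subset B(H)$ be unital nuclear algebras containing $\K$, with
$\dist(a,C_n)\to0$ for $a\in\cS$. Let
$I_0^n\subset\dots\subset I_d^n=C_n$ be ideals. Then $A$ is exact, and
after passing to a subsequence the sets
\[
J_k=\{a\in A:\dist(a,I_k^n)\to0\}
\]
are ideals of $A$ with $J_d=A$ and the following property. If all the
algebras $I_k^n/I_{k-1}^n$ are QD, respectively stably finite, then so
is $J_k/J_{k-1}$.
\end{lemma}

\begin{proof}
We have $\dist(a,C_n)\to0$ for all $a\in A$. Approximate the identity
map of $C_n$ by ucp maps through matrix algebras, and extend the first
map of each factorization to $B(H)$. We obtain ucp maps
$\varphi_n:A\to C_n$ which factor through matrix algebras and satisfy
$\varphi_n(a)\approx a$. Hence $A$ is exact.

Pass to a subsequence along which $\dist(a,I_k^n)$ converges for all
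$a$ and $k$. Then $J_k$ is the kernel of the $*$-homomorphism
$A\to\prod(C_n/I_k^n)/\bigoplus(C_n/I_k^n)$ induced by $(\varphi_n)$.
Consequently
\[
\|a+J_k\|=\lim_n\|\varphi_n(a)+I_k^n\|.
\]
It follows that $J_k/J_{k-1}$ embeds in
$\prod(I_k^n/I_{k-1}^n)/\bigoplus(I_k^n/I_{k-1}^n)$. This proves the
claim about stable finiteness.

In the QD case, choose sufficiently accurate cpc matrix approximations
of $I_k^n/I_{k-1}^n$. Extend them to $C_n/I_{k-1}^n$ and compose with
$\varphi_n$. The resulting cpc maps $\gamma_n$ on $A$ are
asymptotically multiplicative on $J_k$, and
$\|\gamma_n(x)\|\to\|x+J_{k-1}\|$ for $x\in J_k$. By
Lemma~\ref{descend}, $J_k/J_{k-1}$ is QD.
\end{proof}

Let $C_X$ be the closure of the band-diagonal operators on $\ell^2(X)$.
Call $W\subset X$ \emph{thin} if $\sup_j|W\cap X_j|<\infty$. Let $I_X$
be the closure of the set of band-diagonal operators supported on
$W\times W$ for some thin $W$. This is an ideal of $C_X$ which contains
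$C_X\cap\K$. It equals $\K$ when $X$ is a single interval.

\begin{lemma}\label{model}
The algebra $C_X+\K$ is nuclear, its ideal $I_X+\K$ is a QD set, and
the quotient is QD.
\end{lemma}

\begin{proof}
A band-diagonal operator supported on $W\times W$, with $W$ thin, is a
direct sum of matrices of bounded size on the spaces
$\ell^2(W\cap X_j)$. So $I_X$ is the closure of a directed union of
subhomogeneous algebras, and is nuclear. Such operators also commute
with the projection onto $\ell^2(Y)$ whenever $Y$ is finite and
$Y\cap W$ is a union of sets $W\cap X_j$. Hence $I_X+\K$ is a QD set.

The quotient is $C_X/I_X$, which we may assume is nonzero. Let $v$ be
the partial isometry which shifts each interval by one. Then $C_X$ is
generated by $\ell^\infty(X)$ and $v$, and $\dot v$ is a unitary
normalizing the image $D$ of $\ell^\infty(X)$. Conjugation by the
diagonal unitaries $(z^x)_{x\in X}$, $|z|=1$, preserves $I_X$, fixes
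$D$, and multiplies $v$ by $z$. Therefore $C_X/I_X\cong D\rtimes\Z$. In
particular $C_X+\K$ is nuclear.

The projections of $D$ are the subsets $W\subset X$, taken modulo thin
sets. Suppose that $(W+1)\setminus W$ is thin. In each interval, every
maximal run of consecutive points of $W$, except possibly the last,
contributes a point to this set. So the number of runs per interval is
bounded, and $W\setminus(W+1)$ is thin too. Thus the shift carries no
projection of $D$ to a proper subprojection.

Now let $C(Y)\subset D$ be a separable unital invariant subalgebra
generated by projections, and let $\tau$ be the shift on $Y$. Suppose
that $U$ is open and $\tau(\overline U)\subsetneq U$. Choose
$y\in U\setminus\tau(\overline U)$ and a clopen set $W$ with
$\tau(\overline U)\cup\{y\}\subset W\subset U$. Then
$\tau(W)\subsetneq W$, which is impossible. By Pimsner's theorem
\cite{Pi}, the absence of such sets $U$ implies that $C(Y)\rtimes\Z$ is
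QD. These algebras form a directed family with dense union in
$D\rtimes\Z$, so $D\rtimes\Z$ is QD.
\end{proof}

\begin{theorem}\label{band}
The following statements are equivalent.
\begin{enumerate}
\item $\cS$ is approximable by band matrices.
\item $\cS$ is approximable by banded block Toeplitz matrices altered
in finitely many entries.
\item $C^*(\cS)$ is exact and $A/\K$ is QD.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrices in 2 with block size $k$ form a dense subalgebra of
$M_k(\T)$. So Corollary~\ref{suff}, with $d=1$ and $J_0=\K$, shows that
3 implies 2. Clearly 2 implies 1. If 1 holds, apply Lemma~\ref{limit}
to unitary copies $C_n$ of the algebras $C_X$, with $X$ a single
interval and $I_0^n=\K$. Then $J_0=\K$, and Lemma~\ref{model} gives 3.
\end{proof}

\begin{theorem}\label{fw}
The set $\cS$ is approximable by band-diagonal operators if and only if
$C^*(\cS)$ is exact and $A$ has an ideal $J\supset\K$ such that $J$ is
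a QD set and $A/J$ is QD.
\end{theorem}

\begin{proof}
If the condition holds, Corollary~\ref{suff} approximates $\cS$ by
operators $a\oplus b\oplus b\oplus\cdots$, where $a$ and $b$ are
matrices over $\T$. Replacing $a$ and $b$ by nearby band matrices gives
band-diagonal operators.

Conversely, apply Lemma~\ref{limit} to unitary copies of the algebras
$C_X+\K$, with $I_0^n$ the corresponding copies of $I_X+\K$. Put
$J=J_0$. By Lemma~\ref{model}, $A/J$ is QD. Each finite subset of $J$
is arbitrarily close to one of the QD sets $I_0^n$, so $J$ is a QD set.
\end{proof}

The two closures are different. The shift of infinite multiplicity is
band-diagonal, but its image in the Calkin algebra is a proper
isometry. So it is not a limit of band matrices, although it generates
a nuclear algebra.

\begin{corollary}\label{ess}
The set $\cS$ is approximable by band matrices in each of the following
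cases.
\begin{enumerate}
\item $A/\K$ is commutative.
\item $A/\K$ is nuclear, satisfies the UCT and has a faithful tracial
state.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $A$ is nuclear and $A/\K$ is QD. In the second case the
latter is the theorem of Tikuisis, White and Winter \cite{TWW}.
\end{proof}

For example, the $n$ coordinate shifts on the Hardy space of the ball
in $\C^n$ generate an extension of $C(S^{2n-1})$ by $\K$ with nonzero
index map. They do not form a QD set, and their natural basis is
indexed by $\N^n$. Nevertheless they are simultaneously approximable by
band matrices.

\section{Lattices of higher dimension}

Longer chains of ideals correspond to more Toeplitz variables. We keep
the notation $\cS$ and $A$, and fix $d\ge1$.

\begin{theorem}\label{toep}
The set $\cS$ is approximable by the algebras $M_k(\T_d)$, $k\ge1$, if
and only if $A$ is exact and has ideals
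$\K=J_0\subset\dots\subset J_d=A$ with every $J_j/J_{j-1}$ QD.
\end{theorem}

\begin{proof}
Sufficiency is Corollary~\ref{suff}. For necessity, let
$I_j\subset\T_d$ be the closed span of the elementary tensors with at
least $d-j$ compact factors. Then $I_0$ is the algebra of compact
operators and $I_d=\T_d$. Each $I_j/I_{j-1}$ is a finite direct sum of
tensor products of $C(\mathbb T^j)$ with an algebra of compact
operators, and so is QD. Now apply Lemma~\ref{limit}.
\end{proof}

An operator on $\ell^2(\N^d)$ has \emph{finite range} if its entries
$a_{xy}$ vanish when $|x-y|$ is large, where $|\cdot|$ is the supremum
norm. The closure $C_d$ of these operators is a corner of
$\ell^\infty(\Z^d)\rtimes\Z$$^d$, and hence is nuclear. Identifying
$\C^k\otimes\ell^2(\N)$ with $\ell^2(\N)$ in the first coordinate, we
have $M_k(\T_d)\subset C_d$.

\begin{proposition}\label{growth}
There are ideals $\K=I_0\subset\dots\subset I_d=C_d$ with every
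$I_k/I_{k-1}$ stably finite.
\end{proposition}

\begin{proof}
Define derivations by $(\partial_ia)_{xy}=(x_i-y_i)a_{xy}$. Let
$\mathcal C$ be the algebra of operators all of whose iterated
derivatives are bounded. The entries of such an operator decay faster
than any power of $|x-y|$. So $\mathcal C$ is a dense $*$-subalgebra of
$C_d$, and it and its matrix algebras are closed under holomorphic
functional calculus.

Let $\chi_R$ be the projection onto the points with $|x|\le R$, and let
$\|\cdot\|_2$ be the Hilbert--Schmidt norm. Let $\mathcal L_k$ consist
of those $a\in\mathcal C$ for which $\|b\chi_R\|_2^2=O(R^k)$ whenever
$b$ is $a$ or an iterated derivative of $a$. By the Leibniz rule,
$\mathcal L_k$ is a left ideal of $\mathcal C$. It is self-adjoint,
since $\|\chi_Ra(1-\chi_{2R})\|_2=O(1)$ for $a\in\mathcal C$. Let $I_k$
be its closure. Then $I_0=\K$ and $I_d=C_d$. The span
$\mathcal L_k^2$ of the products of two elements of $\mathcal L_k$ is
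also dense in $I_k$.

Let $w$ be an isometry in a matrix algebra over $I_k^+/I_{k-1}$. We
must show that $w$ is unitary. We suppress the matrix size, which plays
no role. After multiplying by a scalar unitary matrix, we may assume
$w-1\in I_k/I_{k-1}$. Choose $a\in\mathcal L_k$ with $1+\dot a$ close
to $w$. Then choose a self-adjoint $y\in\mathcal L_{k-1}^2$ such that
$b=(1+a)^*(1+a)-y$ is close to $1$. We have $b-1\in\mathcal L_k$, and
hence $b^{-1/2}-1\in\mathcal L_k$. So $v=(1+a)b^{-1/2}$ has the form
$1+z$ with $z\in\mathcal L_k$, and $v^*v=1+y'$ with
$y'\in\mathcal L_{k-1}^2$. Since $\dot v$ is close to $w$, it suffices
to show that $c=1-vv^*$ lies in $I_{k-1}$.

We have $c=z^*z-zz^*-y'$ and $c^2=c+vy'v^*$. Thus
\[
c^2=z^*z-zz^*+y'',\qquad y''\in\mathcal L_{k-1}^2.
\]
Let $f:\N^d\to[0,1]$ be a $1/R$-Lipschitz function which equals $1$ for
$|x|\le R$ and $0$ for $|x|\ge2R$. By the Cauchy--Schwarz inequality,
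$\Tr(fy'')=O(R^{k-1})$. Moreover,
\begin{align*}
|\Tr(f(z^*z-zz^*))|
&\le\sum_{x,x'}|z_{xx'}|^2\,|f(x)-f(x')|\\
&\le\frac1R\sum_{i=1}^d
\bigl(\|(\partial_iz)\chi_{2R}\|_2^2+\|(\partial_iz^*)\chi_{2R}\|_2^2\bigr)
=O(R^{k-1}).
\end{align*}
Hence $\|c\chi_R\|_2^2\le\Tr(fc^2)=O(R^{k-1})$. The finite range
truncations of $c$ therefore lie in $\mathcal L_{k-1}$. They converge
to $c$ in norm, so $c\in I_{k-1}$.
\end{proof}

\begin{theorem}\label{lattice}
Consider the following statements.
\begin{enumerate}
\item $A$ is exact and has ideals $\K=J_0\subset\dots\subset J_d=A$
with QD subquotients $J_k/J_{k-1}$.
\item $\cS$ is approximable by finite range operators on $\N^d$.
\item $A$ is exact and has ideals $\K=J_0\subset\dots\subset J_d=A$
with stably finite subquotients $J_k/J_{k-1}$.
\end{enumerate}
Then $1\Rightarrow2\Rightarrow3$. For $d=1$, statements 1 and 2 are
equivalent.
\end{theorem}

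\begin{proof}
The first implication follows from Theorem~\ref{toep}, and the second
from Proposition~\ref{growth} and Lemma~\ref{limit}. The last claim is
Theorem~\ref{band}.
\end{proof}

\begin{corollary}
The $n$ coordinate shifts on $\ell^2(\N^n)$, that is, on the Hardy
space of the polydisc, are approximable by finite range operators on
$\N^d$ if and only if $d\ge n$. For $n\ge2$ they are not approximable
by band-diagonal operators.
\end{corollary}

\begin{proof}
Here $A=\T_n$. For $d\ge n$, statement 1 of Theorem~\ref{lattice}
holds, using the chain in the proof of Theorem~\ref{toep} with
repetitions.

Put $q_j=p^{\otimes j}\otimes1^{\otimes(n-j)}$. For $j<n$, the partial
isometry $p^{\otimes j}\otimes S\otimes1$ shows that $q_j$ is
equivalent to $q_j-q_{j+1}$. So if $q_j\in J_k$ and $J_k/J_{k-1}$ is
stably finite, then $q_{j+1}\in J_{k-1}$. If statement 3 held with
$d<n$, then starting from $q_0=1$ we would get $q_d\in\K$. This is
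false.

Finally, let $n\ge2$. Any ideal $J$ with $A/J$ QD contains the infinite
projection $q_1$, and so is not a QD set. Now apply Theorem~\ref{fw}.
\end{proof}

\textbf{Remark.} We have not proved that 2 implies 1 in
Theorem~\ref{lattice} when $d\ge2$. By Lemma~\ref{limit} it would
suffice to know that the algebras $I_k/I_{k-1}$ of
Proposition~\ref{growth} are QD. They are nuclear and stably finite, so
this is a special case of the question of Blackadar and Kirchberg
\cite[Question 7.3.1]{BK}.

\end{document}
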